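\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Ebb}{\mathbb E}
\newcommand{\Fbb}{\mathbb F}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Qbb}{\mathbb Q}
\newcommand{\Rbb}{\mathbb R}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sdiff}{\mathbin{\triangle}}
\DeclareMathOperator{\TLIM}{TLIM}
\DeclareMathOperator{\LIM}{LIM}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\re}{Re}
\DeclarePairedDelimiter{\net}{\langle}{\rangle}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
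\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title{Which invariant means are limits of F\o{}lner nets?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every amenable locally compact group $G$, I determine which means are limits of F\o{}lner nets and which are limits of topological F\o{}lner nets. In particular, every left-invariant mean is the limit of a F\o{}lner net, except when $G$ is $\sigma$-compact, non-unimodular, and all its left-invariant means are topological. Exceptional groups exist, and in them the limits form a nowhere dense set with an explicit description. This sharpens a theorem of Hopfensperger and settles the two questions he left open. A noncompact group has a non-topological F\o{}lner net exactly when it has a non-topological invariant mean; a Kakeya estimate shows that this fails for compact groups. I also answer the corresponding questions of Hindman and Strauss, and of Glasscock, Hindman and Strauss, about semigroups.
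\end{abstract}
\maketitle

\section{History}

Throughout, $G$ is an amenable locally compact group. Write $|E|$ for left Haar measure, taken to be inner regular so that locally null sets are null, and define $\Delta$ by $|Ex|=|E|\Delta(x)$. Means on $\Lcal_\infty(G)$ carry the $w^*$-topology, and $\mu(E)$ stands for $\mu(\chi_E)$. The set $\Mcal_1(G)$ of probability densities in $\Lcal_1(G)$ is dense in the set of means. It contains $\mu_A=\chi_A/|A|$ whenever $0<|A|<\infty$.

Put $l_g\phi(y)=\phi(g^{-1}y)$. A mean belongs to $\LIM(G)$ if it is invariant under every $l_g$. It belongs to the subset $\TLIM(G)$, and is called topological, if it is invariant under $\phi\mapsto f*\phi$ for every $f\in\Mcal_1(G)$.

Call $f\in\Mcal_1(G)$ \emph{$(K,\epsilon)$-invariant} if $\|f-l_gf\|_1<\epsilon$ for all $g\in K$, and call a set $A$ so if $\mu_A$ is. A net in $\Mcal_1(G)$ \emph{converges strongly to invariance} if, for all finite $K$ and $\epsilon>0$, its terms are eventually $(K,\epsilon)$-invariant. When the terms are $\mu_{A_\alpha}$ with $A_\alpha$ compact, it is a \emph{F\o{}lner net}. In both notions the word \emph{topological} is added if $K$ may be any compact set. The sets of limit points of F\o{}lner nets and of topological F\o{}lner nets are $\LIM_0(G)$ and $\TLIM_0(G)$. Both are closed.

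\begin{Proposition}[see \cite{Gre}]\label{classical}
\leavevmode
\begin{enumerate}
\item $G$ has a topological F\o{}lner net. If $G$ is compact, $\TLIM(G)=\TLIM_0(G)=\{\mu_G\}$.
\item If a net converges strongly to topological invariance, its limit points lie in $\TLIM(G)$.
\item Each $\mu\in\LIM(G)$ is the limit of a net in $\Mcal_1(G)$ converging strongly to invariance.
\end{enumerate}
\end{Proposition}

Part (3) is Day's convexity argument: for a convex neighborhood $\Ncal$ of $\mu$ and a finite set $F$, the convex set $\{(f-l_gf)_{g\in F}: f\in\Mcal_1(G)\cap\Ncal\}$ has $0$ in its weak closure, hence in its norm closure.

The problem is whether densities can be replaced by sets. Chou \cite{Chou} showed, for $\sigma$-compact $G$, that $\TLIM_0(G)$ has closed convex hull $\TLIM(G)$. Hindman and Strauss \cite{HS} showed that no convex hull is needed for the semigroup $(\mathbb N,+)$. The strongest earlier results I know for groups are Hopfensperger's.

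\begin{Proposition}[\cite{Hop}]\label{Hop}
$\TLIM_0(G)\neq\TLIM(G)$ exactly when $G$ is $\sigma$-compact and non-unimodular. If $G$ is amenable as a discrete group, or is not $\sigma$-compact, then $\LIM_0(G)=\LIM(G)$.
\end{Proposition}

\begin{Question}
Which means belong to $\TLIM_0(G)$?

Put $G_t=\{x\in G:\Delta(x)\le t\}$. Theorem~\ref{criterion} says that, for noncompact $G$, a mean $\mu\in\TLIM(G)$ belongs to $\TLIM_0(G)$ if and only if
\begin{equation}\tag{$*$}\label{star}
\sup_{t>0}\ \min_{1\le i\le n}\frac{|E_i\cap G_t|}{t}=\infty
\quad\text{whenever $\mu(E_1),\dots,\mu(E_n)$ are all positive.}
\end{equation}
This contains the first half of Proposition~\ref{Hop}, and the proof avoids the Ornstein--Weiss quasi-tilings used in \cite{Hop}.
\end{Question}

\begin{Question}[{\cite[Question 1.5]{Hop}}]
For which groups is $\LIM_0(G)=\LIM(G)$?

This was left open for all compact and $\sigma$-compact groups that are not amenable as discrete groups. The main result, Theorem~\ref{main}, is that equality fails exactly when
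\begin{center}
$G$ is $\sigma$-compact, $G$ is non-unimodular, and $\LIM(G)=\TLIM(G)$.
\end{center}
In that case $\LIM_0(G)$ is described by \eqref{star}. Equality holds for all unimodular groups and all connected groups, and Theorem~\ref{padic} gives a group for which it fails.
\end{Question}

\begin{Definition}
Let $\PD(G)$ be the set of continuous positive definite functions $u$ on $G$ with $u(e)=1$. Call $G$ \emph{finitely controlled} if every net in $\PD(G)$ that converges pointwise to $1$ does so uniformly on compact sets.
\end{Definition}

This is a spectral gap condition. For a compact group it amounts to having a finite Kazhdan set, a property studied by Shalom \cite{Sha}. Boutonnet and Ioana \cite[Theorem B]{BI} prove the corresponding property of the regular representation for $\Rbb^d\rtimes\mathrm{SO}(d)$, $d\ge3$. Their theorem already implies that all F\o{}lner nets in those groups are topological.

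\begin{Question}[{\cite[Question 1.9]{Hop}}]
Which groups have a non-topological F\o{}lner net?

By Theorem~\ref{dichotomy}, exactly those that are not finitely controlled. Moreover, once there is one such net, \emph{every} left-invariant mean is the limit of one. For noncompact $G$ the condition is equivalent to $\LIM(G)\ne\TLIM(G)$, by Theorem~\ref{noncompact}. One might expect the same for compact $G$, since for probability-preserving actions of countable groups, spectral gap is equivalent to uniqueness of the invariant mean \cite{Ros,Sch}. Theorem~\ref{kakeyagroup} gives a counterexample.
\end{Question}

\begin{Question}[{\cite{HS}, \cite[Question 1.15]{GHS}}]
Let $S$ be a discrete semigroup with a F\o{}lner net. Is $\LIM(S)$ equal to $\LIM_0(S)$, or at least to its closed convex hull?

The second statement was known for left cancellative $S$. By Theorem~\ref{semigroup} it always holds, while the first holds exactly when $S$ has at most one finite minimal left ideal.
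\end{Question}

\section{Packing translates of a F\o{}lner set}

From now on $\Pcal$ denotes a finite measurable partition, and $\epsilon\in(0,1)$. Since simple functions are dense in $\Lcal_\infty(G)$, the open sets
\[
\Ncal(\mu,\Pcal,\epsilon)=\{\nu : |\nu(E)-\mu(E)|<\epsilon\text{ for all }E\in\Pcal\}
\]
form a base at the mean $\mu$. Right translates and finite disjoint unions of $(K,\epsilon)$-invariant sets are $(K,\epsilon)$-invariant.

Let $T$ be compact with $|T|>0$. Then $\mu_{Tx}(E)=|T|^{-1}\int_T\chi_E(gx)\dd g=f*\chi_E(x)$, where $f\in\Mcal_1(G)$ is given by $f(g)=\mu_T(g^{-1})\Delta(g)^{-1}$. So $\mu_{Tx}(E)$ is continuous in $x$, and
\begin{equation}\label{average}
\mu\bigl(x\mapsto\mu_{Tx}(E)\bigr)=\mu(E)\qquad\text{for }\mu\in\TLIM(G).
\end{equation}
The next lemma sorts the translates of $T$ by how they meet $\Pcal$, much as tiles are sorted in \cite[\S5]{Hop}.

\begin{Lemma}\label{sorting}
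Fix $\mu\in\TLIM(G)$, $T$, $\Pcal$ and $\epsilon$. There are disjoint measurable sets $D_1,\dots,D_q$, with $c_j=\mu(D_j)>0$ and $\sum_j c_j=1$, having the following property. Suppose $A=A_1\sqcup\dots\sqcup A_q$, where each $A_j$ is a finite disjoint union of sets $Tx$ with $x\in D_j$, and $|A_j|/|A|\ge c_j/(1+\epsilon)$. Then $\mu_A\in\Ncal(\mu,\Pcal,5\epsilon)$.
\end{Lemma}
\begin{proof}
For a mean $\nu$ put $v(\nu)=(\nu(E))_{E\in\Pcal}$, and use the supremum norm on such vectors. Partition $G$ into finitely many Borel sets $D_j$, on each of which $v(\mu_{Tx})$ is within $\epsilon$ of a fixed $d_j\in[0,1]^\Pcal$. Discard those with $\mu(D_j)=0$. By \eqref{average}, $\|v(\mu)-\sum c_jd_j\|\le\epsilon$.

Put $w_j=|A_j|/|A|$. Since $\mu_{A_j}$ is a convex combination of means $\mu_{Tx}$ with $x\in D_j$, we have $\|v(\mu_A)-\sum w_jd_j\|\le\epsilon$. Finally, $\sum|c_j-w_j|=2\sum(c_j-w_j)^+\le2\epsilon$.
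\end{proof}

\begin{Theorem}\label{criterion}
Suppose $G$ is noncompact and $\mu\in\TLIM(G)$. Then $\mu\in\TLIM_0(G)$ if and only if $\mu$ satisfies \eqref{star}.
\end{Theorem}
\begin{proof}
Suppose $\mu\in\TLIM_0(G)$ and $c=\min_i\mu(E_i)>0$. Let $K$ be compact with $|K|>0$. Choose a compact $(K,c/4)$-invariant set $A$ with $\mu_A(E_i)>3c/4$ for all $i$, and put $t=2|A|/|K|$. For $a\in A$ let $\beta(a)=|\{k\in K:ka\notin A\}|$. Then
\[
\int_A\beta(a)\dd a=\frac12\int_K|A\Sdiff kA|\dd k\le\frac c8|K||A|.
\]
If $\beta(a)\le|K|/2$, then $|A|\ge|Ka\cap A|\ge\Delta(a)|K|/2$, so $a\in G_t$. Markov's inequality therefore gives $|A\setminus G_t|\le c|A|/4$. Hence $|E_i\cap G_t|\ge c|A|/2=ct|K|/4$ for every $i$. As $G$ is noncompact, $|K|$ can be arbitrarily large, which proves \eqref{star}.

Conversely, assume \eqref{star}, and fix $\Pcal$, $\epsilon$ and a compact set $K$. Take a compact $(K,\epsilon)$-invariant set $T$, and take $D_1,\dots,D_q$ from Lemma~\ref{sorting}. Put
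\[
b=|T^{-1}T|/|T|,\qquad L=q|T|/\epsilon .
\]
By \eqref{star} and inner regularity, there are $t>0$ and compact sets $C_j\subset D_j\cap G_t$ with $|C_j|>2bLt$ for all $j$.

We select disjoint translates of $T$ in $q$ stages. At stage $j$, keep selecting translates $Tx$ with $x\in C_j$, each disjoint from all those selected before, until the union $A_j$ of the translates from this stage has $|A_j|\ge c_jLt$.

Each translate has measure at most $t|T|$. So the total measure selected never exceeds $Lt+qt|T|=(1+\epsilon)Lt$. A translate $Tx$ meets a selected translate $Ty$ only if $x\in T^{-1}Ty$, and $|T^{-1}Ty|=b|Ty|$. Thus the unavailable points $x$ always form a set of measure at most $2bLt<|C_j|$, and the selection can continue. Each stage ends, because $\Delta$ is bounded away from $0$ on $C_j$.

The set $A=\bigcup_jA_j$ is compact and $(K,\epsilon)$-invariant, and $|A_j|/|A|\ge c_j/(1+\epsilon)$. By Lemma~\ref{sorting}, $\mu_A\in\Ncal(\mu,\Pcal,5\epsilon)$.
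\end{proof}

Notice that membership of $\mu$ in $\TLIM_0(G)$ depends only on the null sets of $\mu$. In the next corollary, the equality and the mean $m$ in the proof are due to Hopfensperger \cite{Hop}.

\begin{Corollary}\label{nowhere}
If $G$ is $\sigma$-compact and non-unimodular, $\TLIM_0(G)$ is nowhere dense in $\TLIM(G)$. Otherwise $\TLIM_0(G)=\TLIM(G)$.
\end{Corollary}
\begin{proof}
We may assume $G$ is noncompact. Let $\mu\in\TLIM(G)$ and $\mu(E)>0$. If $G$ is unimodular, \eqref{average} gives $\mu(E)\le|E|/|T|$ for every $T$, so $|E\cap G_1|=|E|=\infty$. If $G$ is not $\sigma$-compact, then $|E\cap G_t|=\infty$ for all large $t$. Indeed, otherwise $E$ lies, up to a null set, in an open $\sigma$-compact subgroup, which has infinite index and is therefore $\mu$-null. In both cases \eqref{star} holds.

Now let $G$ be $\sigma$-compact and non-unimodular, with a topological F\o{}lner sequence $\net{F_n}$. Choose $x_n,y_n$ with $F_nx_n\subset X=\{\Delta\ge1\}$ and $|F_ny_n|\le2^{-n}$, and put $Y=\bigcup_{n\ge1}F_ny_n$. Averaging a limit point of $\net{\mu_{F_nx_n}}$ with one of $\net{\mu_{F_ny_n}}$ gives $m\in\TLIM(G)$ with $m(X),m(Y)\ge\frac12$. But $X\cap G_t=\varnothing$ for $t<1$, and $|Y\cap G_t|\le t$ for $t\ge1$. So for every $\mu\in\TLIM(G)$ and $0<s\le1$, the mean $(1-s)\mu+sm$ violates \eqref{star}. Thus the closed set $\TLIM_0(G)$ has empty interior.
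\end{proof}

\section{The method of Connes and Weiss}

Connes and Weiss \cite{CW} obtained almost invariant subsets of a probability space by thresholding Gaussian variables built from positive definite functions. Here the same device produces random subsets of $G$, and the threshold varies so that the sets imitate a prescribed density. We first need a covariance that is nearly $1$ on a given finite set, yet nearly $0$ on average.

\begin{Lemma}\label{amplify}
Suppose $G$ is not finitely controlled. For every finite $F$, compact $K$ and $\eta\in(0,1)$, there is $u\in\PD(G)$ with $0\le u\le1$, $u>1-\eta$ on $F$, and $\int_Ku<\eta$.
\end{Lemma}
\begin{proof}
Take $\net{u_\alpha}$ in $\PD(G)$ converging to $1$ pointwise, but not uniformly on some compact set $K_0$. Since $|1-u_\alpha|^2\le2(1-\re u_\alpha)$, we may replace $u_\alpha$ by $\frac12(1+\re u_\alpha)$ and assume $0\le u_\alpha\le1$. Pass to a subnet along which $\sup_{K_0}(1-u_\alpha)$ is bounded away from $0$ and $u_\alpha$ has a $w^*$-limit $\psi\in\Lcal_\infty(G)$. Being of positive type, $\psi$ is represented by a continuous positive definite function, and $0\le\psi\le\psi(e)\le1$.

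Raikov's theorem says that on $\PD(G)$ the $w^*$-topology is the topology of uniform convergence on compact sets \cite[\S3.3]{Fol}. If $\psi(e)=1$, we would get $u_\alpha\to\psi$ uniformly on compact sets, hence $\psi=1$, contrary to the choice of subnet. So we can fix $r$ with $\psi(e)<r<1$.

Assume $|K|>0$, and choose $n\ge1$ with $r^n|K|<\eta$. Start with $w_0=1$. If $0\le w_{j-1}\le 1$ and $\int_Kw_{j-1}\le r^{j-1}|K|$, then
\[
\lim_\alpha\int_Kw_{j-1}u_\alpha=\int_Kw_{j-1}\psi<r^j|K|.
\]
So we can put $w_j=w_{j-1}u_\alpha$, with $\alpha$ chosen to make $\int_Kw_j\le r^j|K|$ and $u_\alpha>1-\eta/n$ on $F$. As $\PD(G)$ is closed under products, $u=w_n$ works.
\end{proof}

Fix a compact symmetric neighborhood $U$ of $e$, and for $0<|A|<\infty$ put
\[
\omega(A)=\frac1{|U|}\int_U\frac{|A\cap gA|}{|A|}\dd g .
\]
This quantity is unchanged by right translation of $A$, and tends to $1$ along any topological F\o{}lner net.

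\begin{Theorem}\label{rounding}
Suppose $G$ is not finitely controlled. Given $\mu\in\LIM(G)$, $\Pcal$, $\epsilon$ and a finite set $F$, there is a compact $(F,\epsilon)$-invariant set $A$ with $\mu_A\in\Ncal(\mu,\Pcal,\epsilon)$ and $\omega(A)<\epsilon$.
\end{Theorem}
\begin{proof}
Let $\delta=\epsilon/(5\#F+5)$. By Proposition~\ref{classical}(3), some $f\in\Mcal_1(G)\cap\Ncal(\mu,\Pcal,\epsilon)$ is $(F,\delta)$-invariant. After a small perturbation in norm, $f$ is continuous with compact support $C$. Put $m=\delta/\|f\|_\infty$ and $h=mf$, so that $0\le h\le\delta$ and $\int h=m$. These data stay fixed. Take $u$ from Lemma~\ref{amplify} for $F$, the compact set $CC^{-1}\cup U$, and a parameter $\eta$ that will tend to $0$.

\emph{The random set.} The kernel $u(yz^{-1})$ is real, continuous and positive definite. So there is a continuous map $y\mapsto\xi_y$ from $C$ to the unit sphere of a real Hilbert space with $\langle\xi_y,\xi_z\rangle=u(yz^{-1})$. Its range is compact, so the closed span of the range has a finite or countable orthonormal basis $(e_n)$. Let $\gamma_n$ be independent standard Gaussian variables, and put $X_y=\sum_n\gamma_n\langle\xi_y,e_n\rangle$, or $X_y=0$ where the series diverges. This is a jointly measurable centered Gaussian process on $C$ with covariance $u(yz^{-1})$. With $\Phi$ the standard normal distribution function, define
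\[
A=\{y\in C:\Phi(X_y)<h(y)\}.
\]
Then $\Pbb(y\in A)=h(y)$ for every $y\in G$.

If $X,Y$ are jointly Gaussian standard variables with correlation $\rho$, and $a,b$ are bounded real functions with normalized Hermite coefficients $a_n,b_n$, then the covariance of $a(X)$ and $b(Y)$ is $\sum_{n\ge1}\rho^na_nb_n$. For indicator functions this has modulus at most $|\rho|$, by Cauchy--Schwarz. Hence
\begin{equation}\label{cov}
\bigl|\Pbb(y\in A,\ z\in A)-h(y)h(z)\bigr|\le u(yz^{-1})\qquad(y,z\in G).
\end{equation}

\emph{Closeness to $\mu$.} For measurable $E$ we have $\Ebb|A\cap E|=m\int_Ef$, and by \eqref{cov},
\[
\operatorname{Var}|A\cap E|\le\int_C\int_Cu(yz^{-1})\dd y\dd z\le\eta\int_C\Delta(z)\dd z .
\]
By Chebyshev's inequality, the event
\begin{equation}\label{event}
|A|>m/2\quad\text{and}\quad\mu_A\in\Ncal(\mu,\Pcal,\epsilon)
\end{equation}
has probability tending to $1$ as $\eta\to0$.

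\emph{Invariance.} Let $g\in F$ and $z=g^{-1}y$. If $y$ or $z$ lies outside $C$, then $\Pbb(\chi_A(y)\ne\chi_A(z))=|h(y)-h(z)|$. Otherwise $\Ebb(X_y-X_z)^2=2-2u(g)<2\eta$. For any threshold $\tau$, the probability that exactly one of $X_y,X_z$ is below $\tau$ is then at most
\[
\Pbb\bigl(|X_y-\tau|\le\eta^{1/3}\bigr)+\Pbb\bigl(|X_y-X_z|>\eta^{1/3}\bigr)\le3\eta^{1/3}.
\]
Moving the threshold for $X_z$ from $\Phi^{-1}(h(y))$ to $\Phi^{-1}(h(z))$ adds at most $|h(y)-h(z)|$. Integrating over $y$,
\[
\Ebb|A\Sdiff gA|\le\|h-l_gh\|_1+3\eta^{1/3}|C|\le\delta m+3\eta^{1/3}|C|.
\]

\emph{Conclusion.} For every $g\in G$, \eqref{cov} gives $\Ebb|A\cap gA|\le\delta m+u(g)|C|$. Therefore
\[
Z=\sum_{g\in F}|A\Sdiff gA|+\frac1{|U|}\int_U|A\cap gA|\dd g
\]
has expectation at most $(\#F+1)\delta m+o(1)=\epsilon m/5+o(1)$ as $\eta\to0$. For small $\eta$, then, $Z<\epsilon m/2$ with probability at least $\frac12$, and some outcome satisfies both this and \eqref{event}. For that outcome $Z<\epsilon|A|$, so $A$ is $(F,\epsilon)$-invariant and $\omega(A)<\epsilon$. All the required inequalities are strict, so they persist for a compact subset of $A$ of nearly full measure.
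\end{proof}

\section{The classification}

For $f\in\Mcal_1(G)$, the function $u_f(g)=\langle l_g\sqrt f,\sqrt f\rangle$ lies in $\PD(G)$, and $2-2u_f(g)=\|\sqrt f-l_g\sqrt f\|_2^2$. Consequently
\begin{equation}\label{sqrt}
2-2u_f(g)\le\|f-l_gf\|_1\le2\sqrt{2-2u_f(g)}.
\end{equation}

\begin{Theorem}\label{dichotomy}
\leavevmode
\begin{enumerate}
\item If $G$ is finitely controlled, then every F\o{}lner net is topological, $\LIM_0(G)=\TLIM_0(G)$, and $\LIM(G)=\TLIM(G)$.
\item Otherwise every $\mu\in\LIM(G)$ is the limit of a non-topological F\o{}lner net. In particular $\LIM_0(G)=\LIM(G)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
In case (1), \eqref{sqrt} shows that every net converging strongly to invariance converges strongly to topological invariance. Now apply Proposition~\ref{classical}(2) and (3). In case (2), the sets from Theorem~\ref{rounding}, directed by $(\Pcal,F,\epsilon)$, form a F\o{}lner net converging to $\mu$ along which $\omega\to0$.
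\end{proof}

\begin{Theorem}\label{noncompact}
A noncompact group $G$ is finitely controlled if and only if $\LIM(G)=\TLIM(G)$.
\end{Theorem}
\begin{proof}
One direction is Theorem~\ref{dichotomy}(1). Suppose $G$ is not finitely controlled. Let $\kappa$ be the least number of compact sets that cover $G$; it is an infinite cardinal.

For each compact $A$ with $|A|>0$ and $\omega(A)<\frac12$, the $n$-tuples $F$ for which $A$ is $(F,1/n)$-invariant form an open subset of $G^n$. These open sets cover $G^n$ by Theorem~\ref{rounding}, and $\kappa$ of them suffice, since $G^n$ is a union of $\kappa$ compact sets. Letting $n$ vary, we get a family $\{A_i:i<\kappa\}$ of compact sets with $\omega(A_i)<\frac12$, containing an $(F,\epsilon)$-invariant set for every finite $F$ and every $\epsilon$.

Right translation preserves these properties. By transfinite recursion, translate the sets so that $A_i\cap UA_j=\varnothing$ for $j<i$. This is possible because $A_ix$ meets $UA_j$ only if $x\in A_i^{-1}UA_j$, and fewer than $\kappa$ compact sets cannot cover $G$. By symmetry of $U$, we then have $A_i\cap UA_j=\varnothing$ for all $i\ne j$. In particular the family is locally finite, and $E=\bigcup_iA_i$ is closed.

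Put $\phi(x)=\mu_{Ux}(E)$. Then $\mu_{A_i}(E)=1$ and $\mu_{A_i}(\phi)=\omega(A_i)<\frac12$. Any limit point $\mu$ of a F\o{}lner net drawn from the family is left-invariant, with $\mu(E)=1$ and $\mu(\phi)\le\frac12$. By \eqref{average}, $\mu\notin\TLIM(G)$.
\end{proof}

\begin{Theorem}\label{main}
$\LIM_0(G)\ne\LIM(G)$ if and only if $G$ is $\sigma$-compact, non-unimodular, and $\LIM(G)=\TLIM(G)$. In that case $\LIM_0(G)$ consists of the left-invariant means satisfying \eqref{star}, and is nowhere dense in $\LIM(G)$.
\end{Theorem}
\begin{proof}
Suppose $\LIM_0(G)\ne\LIM(G)$. By Theorem~\ref{dichotomy}, $G$ is finitely controlled, so $\LIM(G)=\TLIM(G)$ and $\TLIM_0(G)\ne\TLIM(G)$. By Corollary~\ref{nowhere}, $G$ is $\sigma$-compact and non-unimodular.

Conversely, a group with the three properties is noncompact, hence finitely controlled by Theorem~\ref{noncompact}. So $\LIM_0(G)=\TLIM_0(G)$, and Theorem~\ref{criterion} and Corollary~\ref{nowhere} finish the proof.
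\end{proof}

\begin{Corollary}
If $G$ is unimodular or connected, then $\LIM_0(G)=\LIM(G)$.
\end{Corollary}
\begin{proof}
Only the connected non-unimodular case needs proof. Then $G$ is $\sigma$-compact and $\log\Delta(G)=\Rbb$. By Baire's theorem, $\log\Delta(K)$ contains an interval for some compact $K$. For all large $s$, the character $\Delta^{is}\in\PD(G)$ takes the value $-1$ on $K$. By Dirichlet's approximation theorem, there are arbitrarily large $s$ for which it is as close to $1$ as we like on a given finite set. So $G$ is not finitely controlled.
\end{proof}

\section{Two examples}

Let $\Gamma_r=(\Zbb^3)^r\rtimes\SL_3(\Zbb)$, with the diagonal action.

\begin{Lemma}\label{kazhdan}
Let $\pi:\Gamma_r\to G$ be a homomorphism and $F\subset G$ a finite set. A net in $\PD(G)$ converging pointwise to $1$ converges uniformly on $F\,\overline{\pi(\Gamma_r)}$.
\end{Lemma}
\begin{proof}
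The group $\Gamma_1$ has property (T) \cite[\S\S1.4, 1.7]{BHV}. Thus a net in $\PD(\Gamma_1)$ converging pointwise to $1$ converges uniformly. If $u(g)=\langle\rho(g)\xi,\xi\rangle$ for a unitary representation $\rho$ and a unit vector $\xi$, then $\sqrt{2-2\re u(g)}=\|\rho(g)\xi-\xi\|$ is subadditive in $g$. So uniform convergence to $1$ passes from finitely many subsets of $G$ to their product. It also passes to closures. Finally, $\Gamma_r$ is the product, as a set, of $r$ subgroups isomorphic to $\Gamma_1$.
\end{proof}

\begin{Theorem}\label{padic}
Let $G=\Qbb_p^3\rtimes(\SL_3(\Zbb_p)\times p^{\Zbb})$, where $p^\Zbb$ acts by scalars. Then $G$ is amenable and $\LIM_0(G)\ne\LIM(G)$.
\end{Theorem}
\begin{proof}
The group is $\sigma$-compact, and it is amenable because it is built by extensions from abelian and compact groups. It is non-unimodular because the scalar $p$ does not preserve Haar measure on $\Qbb_p^3$. The subgroup $\Gamma_1$ is dense in the open subgroup $\Zbb_p^3\rtimes\SL_3(\Zbb_p)$, and every compact set is covered by finitely many left cosets of the latter. By Lemma~\ref{kazhdan}, $G$ is finitely controlled. Apply Theorems~\ref{noncompact} and~\ref{main}.
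\end{proof}

The second example shows that Theorem~\ref{noncompact} needs noncompactness. For a compact subgroup $N$ of a group, write $R_N\phi=\int_Nl_g\phi\dd g$, using the Haar probability measure of $N$. For a nonzero $a\in\Fbb_p^n$, abbreviate $R_{\Fbb_pa}$ to $R_a$. The Kakeya maximal inequality of Ellenberg, Oberlin and Tao \cite[Theorem 1.3]{EOT}, written with averages, gives
\begin{equation}\label{EOT}
\Ebb_b\|R_b\psi\|_\infty^n\le C_n\,\Ebb_x|\psi(x)|^n\qquad\text{for all }\psi:\Fbb_p^n\to\Rbb.
\end{equation}
Here $b$ is a uniformly random nonzero vector, and $C_n$ does not depend on $p$. Estimates like the next one are known, see \cite{DD}. The idea of treating planes by combining a Kakeya bound with an $\Lcal_2$ estimate goes back to Bourgain \cite{Bou}.

\begin{Lemma}\label{planes}
Let $n\ge2$ and $\delta>0$. For all sufficiently large primes $p$, and all $\phi:\Fbb_p^n\to[0,1]$,
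\[
\Ebb_{a,b}\|R_bR_a\phi\|_\infty\le\Ebb_x\phi(x)+\delta,
\]
where $a,b$ are independent uniformly random nonzero vectors.
\end{Lemma}
\begin{proof}
Put $\psi_a=R_a\phi-\Ebb_x\phi(x)$, so $|\psi_a|\le1$. A nontrivial character is trivial on $\Fbb_pa$ with probability at most $1/p$. By Parseval's identity, $\Ebb_{a,x}|\psi_a(x)|^n\le\Ebb_{a,x}|\psi_a(x)|^2\le1/p$. Now \eqref{EOT} and H\"older's inequality give $\Ebb_{a,b}\|R_b\psi_a\|_\infty\le(C_n/p)^{1/n}$.
\end{proof}

\begin{Theorem}\label{kakeyagroup}
There is a metrizable profinite group $G$ that has a non-topological F\o{}lner net, although $\LIM(G)=\{\mu_G\}$.
\end{Theorem}
\begin{proof}
Choose distinct primes $p_1,p_2,\dots$ such that Lemma~\ref{planes} holds for $p_k$ with $n=3k$ and $\delta=2^{-k}$. Put $V_k=(\Fbb_{p_k}^3)^k$ and $V=\prod_kV_k$. The matrix ring $M_3(\Zbb)$ acts diagonally on each $V_k$. Let $H$ be the closure of $\SL_3(\Zbb)$ in $\prod_k\SL_3(\Fbb_{p_k})$, and let $G=V\rtimes H$. All Haar measures below have total mass $1$.

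\emph{$G$ is not finitely controlled.} Let $F\subset G$ be finite and $k>3\#F$. The $V_k$-coordinates of the members of $F$ generate an $M_3(\Zbb)$-submodule $W\subset V_k$ of dimension at most $9\#F<3k$. So $\{(v,h):v_k\in W\}$ is a proper open subgroup containing $F$. As $F$ grows, the indicator functions of these subgroups converge to $1$ pointwise but not uniformly. By Theorem~\ref{dichotomy}, $G$ has a non-topological F\o{}lner net.

\emph{Reduction to $V$.} Let $\mu\in\LIM(G)$, and let $f_\alpha\to\mu$ converge strongly to invariance. Fix $m\ge1$. For $a,b\in V$, put
\[
N=(V_1\times\dots\times V_m)+\overline{M_3(\Zbb)a+M_3(\Zbb)b},
\]
a closed $H$-invariant subgroup of $V$. The map $(B_1,B_2,\gamma)\mapsto(B_1a+B_2b,\gamma)$ is a homomorphism from $M_3(\Zbb)^2\rtimes\SL_3(\Zbb)\cong\Gamma_6$ into $G$. By Lemma~\ref{kazhdan} and \eqref{sqrt}, $\|f_\alpha-l_gf_\alpha\|_1\to0$ uniformly for $g\in H\cup N$. Hence $\mu\circ R_H=\mu\circ R_N=\mu$.

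Let $\phi:G\to[0,1]$ be measurable. As $R_H\phi$ is left $H$-invariant, it has the form $R_H\phi(hv)=\psi(v)$, where $\psi:V\to[0,1]$ and $\int_V\psi=\int_G\phi$. Since $H$ normalizes $N$, we have $R_NR_H\phi(hv)=R_N\psi(v)$. The primes are distinct, so by the Chinese remainder theorem $N$ contains
\[
Q=V_1\times\dots\times V_m\times\prod_{k>m}(\Fbb_{p_k}a_k+\Fbb_{p_k}b_k).
\]
Therefore, for every choice of $a$ and $b$,
\begin{equation}\label{bound}
\mu(\phi)=\mu(R_NR_H\phi)\le\|R_N\psi\|_\infty\le\|R_Q\psi\|_\infty .
\end{equation}

\emph{Random $a$ and $b$.} Let all the $a_k,b_k$ be independent uniformly random nonzero vectors. I claim that if $\theta:V\to[0,1]$ depends only on the first $n\ge m$ coordinates, then
\begin{equation}\label{tensor}
\Ebb\|R_Q\theta\|_\infty\le\int_V\theta+\sum_{m<k\le n}2^{-k}.
\end{equation}
For $n=m$ this is an equality. For $n>m$, define
\[
\theta'(x_1,\dots,x_{n-1})=\bigl\|R_{b_n}R_{a_n}\theta(x_1,\dots,x_{n-1},\,\cdot\,)\bigr\|_\infty .
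\]
Then $0\le\theta'\le1$ and $R_Q\theta\le R_Q\theta'$. Conditionally on $(a_n,b_n)$, the inductive hypothesis applies to $\theta'$. Lemma~\ref{planes} gives $\Ebb\int\theta'\le\int\theta+2^{-n}$, and \eqref{tensor} follows.

Let $\psi_n$ be the conditional expectation of $\psi$ given the first $n$ coordinates. Then $R_Q\psi_n\to R_Q\psi$ in $\Lcal_1(V)$, so $\|R_Q\psi\|_\infty\le\liminf_n\|R_Q\psi_n\|_\infty$. By \eqref{bound}, \eqref{tensor} and Fatou's lemma, $\mu(\phi)\le\int_G\phi+2^{-m}$. Let $m\to\infty$, and apply the result to $1-\phi$ as well, to get $\mu=\mu_G$.
\end{proof}

\section{Semigroups}

Let $S$ be a discrete semigroup, and write $s^{-1}E=\{x:sx\in E\}$. A mean $\mu$ on $\ell_\infty(S)$ is in $\LIM(S)$ if $\mu(s^{-1}E)=\mu(E)$ for all $s$ and $E$. Such a mean gives measure $1$ to every right ideal $R$, since $s^{-1}R=S$ for $s\in R$. A F\o{}lner net is a net of nonempty finite sets with $\#(A_\alpha\setminus sA_\alpha)/\#A_\alpha\to0$ for every $s$. The limit points of the corresponding nets $\net{\mu_{A_\alpha}}$ form $\LIM_0(S)\subset\LIM(S)$.

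\begin{Lemma}[\cite{Kla,Nam}]\label{klawe}
Suppose $S$ has a F\o{}lner net. Write $a\sim b$ if $ax=bx$ for some $x\in S$. Then $\sim$ is a congruence, and $\bar S=S/{\sim}$ has a F\o{}lner net.
\end{Lemma}

Indeed, $\bar S$ is cancellative by \cite[Theorem 2.2]{Kla} and left amenable as a quotient of $S$, and left cancellative left amenable semigroups have F\o{}lner nets \cite{Nam}. The same quotient is used to study densities in \cite[\S3]{GHS}.

\begin{Theorem}\label{semigroup}
Suppose $S$ has a F\o{}lner net.
\begin{enumerate}
\item Every $\mu\in\LIM(S)$ that vanishes on finite sets belongs to $\LIM_0(S)$.
\item Every $\mu\in\LIM(S)$ is a countable convex combination of members of $\LIM_0(S)$.
\item $\LIM_0(S)=\LIM(S)$ if and only if $S$ has at most one finite minimal left ideal.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1) Fix $\Pcal$, $\epsilon$ and a finite $K\subset S$. By Lemma~\ref{klawe}, there is a finite $\bar T\subset\bar S$ with $\#(\bar T\setminus\bar s\bar T)<\epsilon\,\#\bar T$ for $s\in K$. Let $T\subset S$ consist of one representative of each class in $\bar T$. For every $x$, the map $a\mapsto ax$ is injective on $T$. So $\mu_{Tx}(E)=(\#T)^{-1}\sum_{a\in T}\chi_E(ax)$, and \eqref{average} holds for $\mu$. The proof of Lemma~\ref{sorting} therefore applies, with counting measure, and gives sets $D_1,\dots,D_q$ with weights $c_j$.

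Whenever $s\in K$, $a,b\in T$ and $sa\sim b$, the set $\{x:sax=bx\}$ is a right ideal. The intersection $R$ of these finitely many ideals has $\mu(R)=1$. For $x\in R$ and $s\in K$ we have $\#(Tx\setminus sTx)<\epsilon\,\#(Tx)$.

If $B$ is finite, then $\{x:Tx\cap B\ne\varnothing\}=\bigcup_{a\in T}a^{-1}B$ is $\mu$-null, and cannot cover $D_j\cap R$. So we can choose $\lceil c_jq/\epsilon\rceil$ points $x$ from each $D_j\cap R$ with all the sets $Tx$ disjoint. Their union $A$ satisfies $\#(A\setminus sA)<\epsilon\,\#A$ for $s\in K$. At most $(1+\epsilon)q/\epsilon$ points were chosen, so Lemma~\ref{sorting} gives $\mu_A\in\Ncal(\mu,\Pcal,5\epsilon)$.

(2) We always have $\mu(sE)=\mu(s^{-1}(sE))\ge\mu(E)$. For $c>0$, the finite set $Z_c=\{z:\mu(\{z\})\ge c\}$ therefore satisfies $sZ_c\subset Z_c$ and $\mu(sZ_c)\ge\mu(Z_c)$, whence $sZ_c=Z_c$. It follows that every $s$ permutes each level set $L=\{z:\mu(\{z\})=c\}$. If $L$ is nonempty, the constant net $\net{L}$ shows that $\mu_L\in\LIM_0(S)$. There are countably many such $L$, and $\mu-\sum_L\mu(L)\mu_L$ is positive, invariant, and zero on finite sets. By (1), it is a multiple of a member of $\LIM_0(S)$.

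(3) The nonempty level sets above are finite left ideals. If $S$ has no finite minimal left ideal, invariant means thus vanish on finite sets, and (1) applies. It also follows that an invariant mean concentrated on a finite minimal left ideal $L$ equals $\mu_L$ and lies in $\LIM_0(S)$.

Suppose $L$ is the only finite minimal left ideal. Each $Ls$ is also one, so $L$ is a right ideal. Hence every invariant mean is concentrated on $L$, and $\LIM(S)=\LIM_0(S)=\{\mu_L\}$.

Suppose $L_1,L_2$ are distinct finite minimal left ideals; they are disjoint. Pushing an invariant mean forward by $x\mapsto xz$, with $z\in L_i$, shows that $\mu_{L_i}\in\LIM(S)$. For irrational $\lambda\in(0,1)$, the invariant mean $\lambda\mu_{L_1}+(1-\lambda)\mu_{L_2}$ gives some point irrational mass. It is not in $\LIM_0(S)$, because $\mu_A(\{z\})$ always lies in the closed set $\{0,1,\frac12,\frac13,\dots\}$.
\end{proof}

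\end{document}
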